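\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\renewcommand\AA{\mathbb A}
\newcommand\HH{\mathcal H}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title[Counting ideals in four or more variables]
{Counting ideals of Laurent polynomial algebras:\\
polynomiality fails from four variables on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kassel and Reutenauer, the ideals of codimension~$n$ of $\FF_q[x^{\pm1},y^{\pm1}]$ are counted by a polynomial in~$q$. We prove that the analogous statement in $r$~variables is false for every $r\geq 4$. It fails in codimension at most~$93$ for four variables, $64$ for five, $28$ for six, and less than~$6r$ for all $r\geq 6$. Only the case of three variables is left undecided.
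\end{abstract}

\maketitle

\section{Introduction}

Let $C_{r,n}(q)$ be the number of ideals of codimension~$n$ of the algebra $\FF_q[x_1^{\pm1},\ldots,x_r^{\pm1}]$, where $\FF_q$ is a field with $q$ elements. Clearly $C_{1,n}(q)=q^n-q^{n-1}$. The main theorem of Kassel and Reutenauer~\cite{KR} expresses $C_{2,n}(q)$ as an explicit polynomial in~$q$, and they also give a polynomial formula for $C_{r,2}(q)$.

We ask for which~$r$ all the functions $C_{r,n}$ are polynomials, and we answer for every $r\neq3$. Set $n_4=93$ and $n_5=64$. For $r\geq6$ and $m=\lfloor r/2\rfloor$, set
\begin{equation}\label{eq-nr}
n_r=\begin{cases}
9m-m/\pi+2&\text{if $\pi$ is the least odd prime factor of $m$,}\\
10m+m/2+2&\text{if $m$ is a power of $2$.}
\end{cases}
\end{equation}
Thus $n_6=n_7=28$, $n_8=n_9=44$, and $n_r<6r$ for $r\geq6$.

\begin{theorem}\label{th-main}
For every $r\geq4$ there is an integer $n\leq n_r$ such that $C_{r,n}(q)$ is not a polynomial in~$q$.
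\end{theorem}

This will follow from a sharper local statement. Let $H_{r,n}(q)$ be the number of ideals of codimension~$n$ of $\FF_q[[x_1,\ldots,x_r]]$, that is, the number of $\FF_q$-points of the punctual Hilbert scheme $\Hilb^n(\AA^r)_0$.

\begin{theorem}\label{th-local}
Let $r\geq4$ and let $p,p'$ be primes. If $r\neq5$, assume that $p=2$ and that $p'$ is odd. If $r=5$, assume that $p\equiv1$ and $p'\not\equiv1\pmod 3$. Then no polynomial agrees with $H_{r,n_r}(q)$ at all powers of~$p$ and of~$p'$.
\end{theorem}

We record two consequences for Hilbert schemes.

\begin{coro}\label{cor}
(a) Let $X$ be smooth and quasi-projective over~$\ZZ$, of relative dimension $r\geq4$, and suppose that $|X(\FF_q)|$ is a non-zero polynomial in~$q$. Then $|\Hilb^n(X)(\FF_q)|$ fails to be a polynomial for some $n\leq n_r$.

(b) In the Grothendieck ring of varieties over~$\QQ$, the class of $\Hilb^{64}(\AA^5)_0$ is not a polynomial in the class of the affine line.
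\end{coro}

Let us compare these statements with earlier work.

(a) For $r=2$, polynomiality reflects the cell decomposition of Ellingsrud and Str\o mme~\cite{ES}. G\"ottsche~\cite{Go} counted the points of the Hilbert schemes of smooth projective surfaces.

(b) Graffeo, Monavari, Moschetti and Ricolfi~\cite{GMMR} proved over~$\mathbb C$ that the class of $\Hilb^n(\AA^r)_0$ is a polynomial in the class of the affine line for $n\leq8$ and all~$r$. They asked for which pairs $(r,n)$ this holds.

(c) For large~$r$, Hilbert schemes of points have almost arbitrary singularities~\cite{Je} and irrational components~\cite{FPS}. This does not settle our question, because the contributions of different strata may cancel in the total count.

(d) Non-polynomial behaviour has recently been found for ideals of free nilpotent Lie rings~\cite{dSL} and for subrings of~$\ZZ^n$~\cite{Sub}. The latter paper also uses fixed loci and an additive invariant to rule out cancellation.

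\begin{rem}
We have not been able to decide the case $r=3$. For $r\neq5$ our proof compares characteristic two with the other characteristics, so it does not exclude a polynomial formula valid for odd~$q$ alone. We prove nothing about polynomiality on residue classes, or about classes of varieties over~$\mathbb C$.
\end{rem}

We do not compute $H_{r,n}(q)$. A torus action shows that its behaviour near a root of unity depends only on certain multigraded ideals. Among these, we show that one explicit family is responsible for the whole dependence on the characteristic.

Several ingredients are borrowed. Tori whose order is a cyclotomic polynomial come from the Sylow theory of Brou\'e and Malle~\cite{BM}. One-dimensional torus orbits of ideals were studied by Altmann and Sturmfels~\cite{AS} and by Hering and Maclagan~\cite{HM}. The family used for $r\geq6$ rests on the classical fact that a symmetric matrix with zero diagonal has even rank in characteristic two. See~\cite{St} for its effect on point counts.

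Section~\ref{sec-prelim} contains the reduction to the local problem and the torus argument. Four and five variables are treated in Section~\ref{sec-45}, and six or more in Section~\ref{sec-6}. Theorem~\ref{th-main} and Corollary~\ref{cor} are deduced in Section~\ref{sec-end}.

\section{Preliminaries}\label{sec-prelim}

A finite set depending on the prime power~$q$ is called \emph{uniform} if its cardinality is given by one polynomial in~$q$, the same in all characteristics. We use two standard facts.

\begin{itemize}
\item[(F1)] Let $(A^l)$ and $(B^l)$ be decreasing chains of subspaces of~$\FF_q^d$. The decreasing chains $(W^l)$ of prescribed dimensions with $A^l\subset W^l\subset B^l$ are counted by a polynomial that depends only on these dimensions and on the relative position of the two given chains. This follows from the polynomiality of the structure constants of the Hecke algebra~\cite{Iw}.

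\item[(F2)] The submodules of given length of an Artinian $\FF_q[[z]]$-module are counted by a polynomial that depends only on the length and on the type of the module \cite[Chap.~II]{Mac}.
\end{itemize}

\subsection{Reduction to the local problem}

\begin{lemma}\label{lem-local}
Let $\Omega$ be the set of powers of two given primes. If $C_{r,1},\ldots,C_{r,n}$ are polynomials on~$\Omega$, then so is~$H_{r,n}$.
\end{lemma}

\begin{proof}
The number $a_d(q)$ of closed points of degree~$d$ of the $r$-dimensional torus is a polynomial. By the Chinese remainder theorem,
\[
\sum_{n\geq0}C_{r,n}(q)\,t^n=\prod_{d\geq1}\Bigl(\sum_{n\geq0}H_{r,n}(q^d)\,t^{dn}\Bigr)^{a_d(q)}.
\]
Hence $C_{r,n}(q)-a_1(q)H_{r,n}(q)$ is a polynomial in~$q$ and in the $H_{r,j}(q^d)$ with $j<n$. By induction, $H_{r,n}$ is a rational function on~$\Omega$. It takes integer values at infinitely many integers, so it is a polynomial.
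\end{proof}

\subsection{Inverse systems}

Let $k$ be a field. The variable $x_i$ acts on $k[X_1,\ldots,X_r]$ by \emph{contraction}: it divides a monomial by~$X_i$ when this is possible, and kills it otherwise. An \emph{inverse system} is a finite-dimensional subspace stable under all contractions. By Macaulay duality, the ideals of codimension~$n$ of $k[[x_1,\ldots,x_r]]$ correspond bijectively to the inverse systems of dimension~$n$. The latter form a closed subset~$\HH$ of a Grassmannian.

Each Pl\"ucker coordinate has a multidegree in~$\ZZ^r$. For $N\in\HH$, let $\Lambda(N)$ be the saturation of the lattice generated by the differences of the multidegrees of the non-zero coordinates of~$N$. If $\Lambda\subset\ZZ^r$ is saturated, then $N$ is homogeneous for the grading by $\ZZ^r/\Lambda$ if and only if $\Lambda(N)\subset\Lambda$. We set
\[
\HH_\Lambda=\{N\mid\Lambda(N)=\Lambda\},\qquad
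\HH^\Lambda=\{N\mid\Lambda(N)\subset\Lambda\}.
\]

\subsection{Counting along torus orbits}\label{ssec-tau}

Fix a prime~$p$. Let $Y$ be a quasi-projective variety over~$\FF_p$ with an automorphism~$w$ of finite order, and let $F$ be the Frobenius map relative to $q=p^s$. By Grothendieck's trace formula (see \cite[\S3]{DL}), the number of fixed points of~$wF$ is a finite sum $\sum_\alpha c_\alpha\alpha^s$. The coefficients $c_\alpha$ are uniquely determined algebraic integers, and they lie in~$\ZZ$ if $w=1$. Define
\[
\tau_p(Y)=\sum_{j\in\ZZ}c_{p^j}\,T^j.
\]
This is additive in~$Y$, so it extends to constructible sets. If the number of fixed points is a polynomial in~$q$, then $\tau_p(Y)$ is that polynomial.

Let $w$ be a permutation of the variables. By Lang's theorem for~$\GL_r$, the map $wF$ has exactly $H_{r,n}(q)$ fixed points on~$\HH$. To prove Theorem~\ref{th-local}, it therefore suffices to find~$w$ such that $\tau_p(\HH)\neq\tau_{p'}(\HH)$. A set $\HH_\Lambda$ contains no fixed point unless $w\Lambda=\Lambda$.

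\begin{lemma}\label{lem-torus}
If $w\Lambda=\Lambda$, then $\tau_p(\HH_\Lambda)$ is the product of $\det(T-w\mid\Lambda)$ and a Laurent polynomial with algebraic integer coefficients.
\end{lemma}

\begin{proof}
Partition $\HH_\Lambda$ according to the set of non-zero Pl\"ucker coordinates. Only the $w$-stable parts~$Y$ contain fixed points. Such a part lies in a coordinate torus of projective space. The diagonal torus of~$\GL_r$ acts on it through translations by a subtorus~$\mathbb T$, whose character group has finite index in~$\Lambda$. Thus $Y/\mathbb T$ is a variety on which $w$ acts. By Lang's theorem, each $wF$-stable orbit contains exactly $\det(q-w\mid\Lambda)$ fixed points. Hence $\tau_p(Y)=\det(T-w\mid\Lambda)\,\tau_p(Y/\mathbb T)$.
\end{proof}

Take $w=1$, and let $e_p(Y)\in\ZZ$ be the derivative of $\tau_p(Y)$ at $T=1$. The set $\HH_0$ consists of the finitely many systems spanned by monomials, so $e_p(\HH_0)=0$. Lemma~\ref{lem-torus} then gives
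\begin{equation}\label{eq-e}
e_p(\HH)=\sum_{\operatorname{rank}\Lambda=1}e_p(\HH^\Lambda).
\end{equation}

Call a constructible set, defined in every characteristic, \emph{negligible} if the parity of $e_p$ does not depend on~$p$. Uniform sets are negligible. We shall also use the following \emph{parity principle}: if a $2$-group of permutations of the variables permutes the parts of a finite constructible partition, then the union of the non-stable parts is negligible. Indeed, these parts fall into orbits of even size, on which $e_p$ is constant.

\section{Four and five variables}\label{sec-45}

In this section $w=1$, and $(r,n)$ is $(4,93)$ or $(5,64)$. The variables are $x,x',y,y'$, together with $z$ if $r=5$. Let $G$ be the dihedral group of order~$8$ generated by $x\leftrightarrow x'$ and $(x,x')\leftrightarrow(y,y')$. Lines and planes are vector subspaces of dimension one and two.

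\subsection{Split subspaces}

Let $E_d=\FF_q^{d+1}$, and identify $(c_0,\ldots,c_d)$ with $\sum c_tU^{d-t}V^t$. Let $u,v:E_d\to E_{d-1}$ delete the last and the first coordinate respectively.

The \emph{support} of a subspace $W\subset E_d$ is the set of~$t$ such that $c_t$ is non-zero on~$W$. Its \emph{windows} are its images in~$E_1$ under the maps $c\mapsto(c_t,c_{t+1})$. We say that $W$ is \emph{split} if it is defined by equations of the form $c_t=0$ or $c_{t+1}=\theta_tc_t$. For $d\geq1$, a split subspace is determined by its windows.

The non-split subspaces of~$E_2$ are the lines spanned by $(1,0,\theta)$ with $\theta\neq0$, and the planes containing neither $U^2$ nor~$V^2$. Both $u$ and~$v$ are injective on such a plane.

For a line $\ell=\langle(a,b)\rangle$ of~$E_1$, let $\ell^d=\langle(a^d,a^{d-1}b,\ldots,b^d)\rangle$. This line is split, and any $d+1$ distinct lines of this form are independent. A subspace of~$E_d$ is \emph{narrow} if it is contained in some~$\ell^d$, and \emph{wide} otherwise. It is wide exactly when its windows span~$E_1$.

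The \emph{pattern} of a finite family of subspaces of~$E_1$ records their dimensions and all equalities among them and $\langle U\rangle,\langle V\rangle$. The pattern of a family of split subspaces consists of their dimensions and the pattern of all their windows.

\begin{lemma}\label{lem-split}
The families of split subspaces with a given pattern form a uniform set. Intersections of split subspaces are split, as are their images and preimages under $u$ and~$v$. The dimensions, supports and mutual inclusions of all the subspaces so obtained depend only on the pattern.
\end{lemma}

\begin{proof}
The families of subspaces of~$E_1$ with a given pattern number $(q-1)(q-2)\cdots(q-j)$ for some $j\geq0$. The equations attached to windows link only consecutive coordinates. Their solution space has a basis whose supports are disjoint intervals, and these intervals are determined by the pattern. In particular each window of the solution space is the prescribed one, or else $0$, $\langle U\rangle$ or $\langle V\rangle$, according to the pattern. The remaining assertions follow.
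\end{proof}

\subsection{Reduction to a single grading}\label{ssec-red}

By \eqref{eq-e} and the parity principle, only the $G$-stable lattices $\Lambda=\ZZ\lambda$ matter. Up to sign, $\lambda$ is $(1,1,-1,-1,0)$ or $(a,a,a,a,c)$, the last entry being omitted if $r=4$.

If all entries of~$\lambda$ are non-negative, then $x^\lambda$ acts on each graded piece with a single Jordan block. Hence $\HH^\Lambda=\HH_0$.

Suppose that $r=5$ and $a>0>c$. No monomial divisible by $(XX'YY')^2$ occurs in~$N$, since its contractions would occupy $81>64$ different degrees. So each homogeneous component of~$N$ lies in the span of at most two fixed monomials $X^\alpha,X^{\alpha+\lambda}$, where $(XX'YY')^a$ does not divide~$X^\alpha$. In these bases a contraction is either the identity or a matrix with at most one non-zero entry. Stability under contraction thus depends only on the pattern, and $\HH^\Lambda$ is uniform.

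From now on $\lambda=(1,1,-1,-1,0)$. Put $U=XX'$ and $V=YY'$, and write $X^{-i},Y^{-j}$ for $X'^i,Y'^j$. A homogeneous subspace in four variables has the form
\[
N=\bigoplus_{i,j\in\ZZ,\ d\geq0}X^iY^jN_{i,j,d},\qquad N_{i,j,d}\subset E_d.
\]
It is an inverse system if and only if, for $i,j\geq0$,
\begin{equation}\label{eq-rel}
\begin{gathered}
N_{i+1,j,d}+N_{i,j+1,d}\subset N_{i,j,d},\\
uN_{i,j,d}\subset N_{i+1,j,d-1},\qquad vN_{i,j,d}\subset N_{i,j+1,d-1},
\end{gathered}
\end{equation}
and symmetrically in the other quadrants. We call $d$ the \emph{level} of the component $N_{i,j,d}$, and we call the component \emph{odd} or \emph{even} according to the parity of $i+j$. Every inclusion in~\eqref{eq-rel} relates odd components to even ones. The group~$G$ acts on the positions $(i,j)$ by the symmetries of the square, and transposition exchanges $U$ and~$V$.

We use the following names.
\begin{itemize}
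\item $P_0,\ldots,P_3$ and $R_0,\ldots,R_3$ are the components of level $2$ and~$3$ at $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$.
\item $Q_0,\ldots,Q_3$ are the components of level~$2$ at twice these positions.
\item $S=N_{0,0,2}$, $S'=N_{0,0,3}$ and $D=N_{1,1,2}$.
\item $L_{ij}=N_{i,j,1}$ and $l_{ij}=\dim L_{ij}$.
\end{itemize}
In five variables, a homogeneous system is $\bigoplus Z^lN^{(l)}$ for a chain $N^{(0)}\supset N^{(1)}\supset\cdots$ of systems in four variables. Letters without a superscript then refer to~$N^{(0)}$. For $r=4$ we put $N^{(0)}=N$ and $N^{(1)}=0$.

By the parity principle, we may restrict ourselves to \emph{symmetric} systems. These are the systems in which the dimensions of all components and the supports of all odd components are compatible with~$G$, and in which the $P_a$ are either all split or all non-split.

\subsection{Lower bounds for the dimension}

At each level, the positions of the non-zero components form a $G$-stable set that is closed under moving towards the axes. The smallest such set containing given positions has the following size, where $ij$ stands for $(i,j)$.
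\[
\begin{array}{c|ccccccccc}
\text{positions}&10&11&20&30&21&22&31&32&41\\ \hline
\text{size}&5&9&9&13&21&25&33&45&45
\end{array}
\]
\[
\begin{array}{c|cccccc}
\text{positions}&20,11&30,21&40,22&31,22&40,31&40,31,22\\ \hline
\text{size}&13&25&33&37&37&41
\end{array}
\]
All the bounds below come from these tables and from~\eqref{eq-rel}.

\begin{lemma}\label{lem-narrow}
In a symmetric system of dimension at most~$93$, every odd component of level $\geq2$ other than the~$P_a$ is narrow, with one possible exception:
\[
R_0=R_2=\langle UV^2\rangle,\qquad R_1=R_3=\langle U^2V\rangle.
\]
In the exceptional case, $\dim N\geq80$ and $N_{2,1,2}=0$.
\end{lemma}

\begin{proof}
Wideness persists when we move towards the axes or lower the level, as long as the level stays positive. So it suffices to examine four components.

If $N_{3,0,2}$ is wide, the levels $2,1,0$ contribute at least $13+50+37$. If $N_{2,1,2}$ is wide, they contribute at least $21+58+37$. If $N_{1,0,4}$ is wide, the levels $4,\ldots,0$ contribute at least $5+9+21+33+33$. All three sums exceed~$93$.

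Suppose that $R_0$ is wide, with support~$\Sigma$. A vector $c$ for which $uc$ and $vc$ are dependent lies in some~$\ell^3$. Hence $\dim S\geq\dim P_0\geq2$. Also $l_{00}=l_{10}=2$, and $Q_0$, $D$, $L_{21}$ are non-zero. Writing $21+\epsilon$ for the contribution of level~$0$, we obtain
\[
\dim N\geq62+4(l_{11}+l_{20}+l_{30})+4(\dim D-1)+\epsilon.
\]
The coordinates $c_0,c_1,c_2,c_3$ of~$R_0$ appear in level~$0$ at the positions $40$, $31$, $22$, $13$. The first window of~$R_0$ lies in~$L_{30}$, and the first two lie in~$L_{20}$.

If $l_{11}=1$, then $vR_0=uR_1=\ell^2$, and $\ell\neq\langle U\rangle,\langle V\rangle$ by the symmetry of supports. The first window of~$R_0$ is not contained in~$\ell$. So $l_{20}=2$, $l_{30}\geq1$ and $\epsilon\geq16$, which gives $\dim N\geq94$.

If $l_{11}=2$, we again get $\dim N\geq94$ in each of the following cases.
\begin{itemize}
\item $1\in\Sigma$. Here $l_{30}\geq1$ and $\epsilon\geq12$. Moreover $\epsilon\geq16$ if $\Sigma$ contains $0$ or~$2$, and $l_{20}=2$ if it does not.
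\item $1\notin\Sigma$ and $3\in\Sigma$. By wideness $\Sigma$ contains $0$ or~$2$, so $\epsilon\geq16$. Also $D\supset vR_0+uR_1$ has dimension at least~$2$.
\item $\Sigma=\{0,2\}$. Here $l_{20}=2$, $l_{30}\geq1$ and $\epsilon\geq12$.
\end{itemize}
Only $\Sigma=\{2\}$ remains. Then $N$ contains the $80$ proper divisors of~$U^2V^2$, and a non-zero $N_{2,1,2}$ would add at least~$20$ in level~$0$.
\end{proof}

\subsection{The negligible families}

\begin{prop}\label{prop-neg}
The symmetric systems in which $S^{(1)}=0$ and the $P_a$ are not non-split planes form a negligible set.
\end{prop}

\begin{proof}
Fix the dimensions of all components. Call \emph{skeleton} the collection of the components that are odd or of level at most~$1$. Given the skeleton, each other component is chosen independently between two spaces $A$ and~$B$. Here $A$ is a sum of images of odd components of level $\geq2$, and $B$ is an intersection of preimages of members of the skeleton. There are three cases.

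(i) \emph{The $P_a$ are split and are not four distinct lines.} By the parity principle, we may assume that $P_0=P_2$ and $P_1=P_3$, or that the $P_a$ are four distinct planes. By Lemma~\ref{lem-narrow} the skeleton is split. So its pattern determines $\dim B$, and whether $A\subset B$.

The pattern also determines $\dim A$. For the component~$S$, the space $A$ is $P_0+P_1$ or~$E_2$. For any other component, Lemma~\ref{lem-narrow} shows that $A$ is spanned by monomials or is a sum of lines~$\ell^d$. By Lemma~\ref{lem-split}, this case is uniform.

(ii) \emph{$P_a=\langle(1,0,\theta_a)\rangle$ with $\theta_a\neq0$.} The windows of $P_a$ are $\langle U\rangle$ and~$\langle V\rangle$. The line $P_a$ contains no non-zero split subspace, and it lies in a split subspace exactly when $\langle U^2,V^2\rangle$ does. Moreover $u^{-1}P_0\cap v^{-1}P_1=0$. The number of completions of a skeleton therefore depends only on the pattern of its other members and on the equalities among the~$\theta_a$. This case is uniform too.

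(iii) \emph{The $P_a$ are four distinct split lines.} Then $c_1\neq0$ on each of them. If $\dim S=3$, the dimension of $\sum P_a$ is irrelevant, and we argue as in~(i).

Let $\dim S=2$. The plane~$S$ does not contain both $U^2$ and~$V^2$, so by the parity principle we may assume that it contains neither. Then $u$ and $v$ are injective on~$S$, and by symmetry the $P_a$ have full support. Such quadruples form a uniform set. We claim that they all have the same polynomial number of completions.

We have $D=0$ and $S'=0$. Since $S$ contains at most two narrow lines, all other odd components of level $\geq2$ vanish. Each $Q_a$ is $0$ or~$P_a$. So a completion amounts to a choice of the one-dimensional components of level~$1$, and these are constant on each connected region of positions. A region may be required to carry $\langle U\rangle$, or $\langle V\rangle$, or some of the eight lines $uP_a,vP_a$. These requirements depend only on the fixed dimensions, and they are permuted by~$G$.

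The eight lines differ from $\langle U\rangle$ and~$\langle V\rangle$. It remains to see that there is never a completion when one region receives two of them.
\begin{itemize}
\item The equalities $uP_a=uP_b$ and $vP_a=vP_b$ are impossible for $a\neq b$.
\item If $uP_a=vP_a$ is required, then all four lines must be narrow.
\item If $uP_a=vP_{a\pm1}$ is required, a reflection yields $vP_{a+1}=vP_{a-1}$.
\item A region receiving $uP_a$ and $vP_{a+2}$ meets the mirror exchanging $a$ and $a+2$. It is thus stable under that reflection, and it receives $uP_{a+2}$ as well.
\end{itemize}
This proves the claim.
\end{proof}

When the $P_a$ are non-split planes, we have $L_{ij}=E_1$ for $|i|+|j|\leq2$. The levels $2,1,0$ then contribute at least
\begin{equation}\label{eq-61}
10+26+25=61.
\end{equation}
Moreover $S'$ lies in $u^{-1}P_0\cap v^{-1}P_1$, which is a plane containing neither $U^3$ nor~$V^3$.

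\subsection{Proof of Theorem~\ref{th-local} for $r=4$}

By Proposition~\ref{prop-neg}, we may assume that the $P_a$ are non-split planes. Away from the origin, the $G$-orbits of positions have size $4$ or~$8$.

No odd component of level $\geq2$ other than the $P_a$ is non-zero. Indeed, it would be a line $\ell^d$ with $\ell\neq\langle U\rangle,\langle V\rangle$. It would add at least $8$ to~\eqref{eq-61} in levels $\geq2$, $12$ in level~$1$ and $16$ in level~$0$, whereas $93-61=32$.

It follows that $3+\dim S+\dim S'\equiv93\pmod4$. Since $\dim S'\leq2$, this forces $\dim S=2$ and $S'=0$. Thus every $P_a$ equals the non-split plane~$S$. If $Q_0=D=0$, the other components are independent of~$S$, and we get a uniform set.

Otherwise $L_{21}\neq0$. Level~$0$ then contributes less than~$45$, because $4+8+20$ already exhausts~$32$, unless $L_{30}=L_{22}=0$. In either case $L_{22}=L_{31}=0$ and $vL_{40}=0$.

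Suppose that one of $Q_0$ and $D$ vanishes, or that level~$0$ vanishes at $22$ or at~$31$. Under the second assumption, $L_{21}$ is a prescribed coordinate line. Under either assumption, the components of level~$2$ with $|i|+|j|=2$ are independent subspaces of~$S$, subject only to the vanishing of some coordinates. The number of completions of~$S$ is then a polynomial that depends only on whether $UV\in S$. This is again a uniform set.

In the remaining case, $Q_0$, $D$, $L_{21}$, $L_{30}$ and the positions $22$, $31$ of level~$0$ add $4+4+8+4+12=32$ to~\eqref{eq-61}. So these components are lines, and nothing else is added. The lines in the orbit of~$L_{21}$ identify windows of the $Q_a$ with windows of the $N_{\pm1,\pm1,2}$. As $u$ and $v$ are injective on~$S$, and level~$0$ vanishes at~$40$, we obtain
\[
Q_0=Q_2=\langle(0,c_1,c_2)\rangle,\quad
N_{\pm1,\pm1,2}=\langle(c_1,c_2,c_3)\rangle,\quad
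Q_1=Q_3=\langle(c_2,c_3,0)\rangle
\]
with $c_1c_3\neq0$. These three lines lie in a plane if and only if
\[
\begin{vmatrix}0&c_1&c_2\\c_1&c_2&c_3\\c_2&c_3&0\end{vmatrix}
=c_2\,(2c_1c_3-c_2^2)=0.
\]
For every solution we have $c_1c_3-c_2^2\neq0$, so the plane is non-split, and we get exactly one system. Up to scalars there are $2(q-1)$ solutions for odd~$q$, and $q-1$ for even~$q$. Therefore $e_2(\HH)\not\equiv e_{p'}(\HH)\pmod 2$ for every odd prime~$p'$.\qed

\subsection{Proof of Theorem~\ref{th-local} for $r=5$}

Suppose first that the $P_a$ are non-split planes. By~\eqref{eq-61}, at most three dimensions are left, and they lie at the origin. In particular $N^{(1)},N^{(2)},\ldots$ are spanned by monomials and do not constrain~$N^{(0)}$. The following cases are all uniform.
\begin{itemize}
\item If $\dim S=2$, we choose~$S$, and then $S'$ inside a plane.
\item If $\dim S=3$ and $\dim S'\leq1$, we choose~$S'$, and then the $P_a$ independently. The number of non-split planes containing a given vector depends only on its support.
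\item If $\dim S=3$ and $\dim S'=2$, then $P_0=P_2$ and $P_1=P_3$ are arbitrary, and they determine~$S'$.
\end{itemize}

By Proposition~\ref{prop-neg}, we may now assume that $S^{(1)}\neq0$. Then $\dim N^{(1)}\geq16$ if $L^{(1)}_{00}=E_1$, and $\dim N^{(1)}\geq19$ otherwise. Hence $\dim N^{(0)}\leq48$. We count the chains of even components of level $\geq2$ by~(F1).

\emph{Suppose that all the $P_a$ are narrow.} If $P_a=\ell_a^2$ has full support, then the $\ell_a$ coincide; otherwise $L_{11}=E_1$ and $\dim N^{(0)}\geq6+22+25$. So in all cases, by Lemma~\ref{lem-narrow}, the lower bounds $A^l$ in~(F1) are either lines~$\ell^d$ or spanned by monomials. They are thus split, like the~$B^l$, and this case is uniform by Lemma~\ref{lem-split}.

\emph{Suppose that some $P_a$ is wide.} The levels $2,1,0$ of~$N^{(0)}$ contribute at least $5+18+21$. If $\dim S=1$, then $L_{11}=E_1$ and $\dim N^{(0)}=48$. This forces $S=\langle UV\rangle$ and leaves a single system, spanned by monomials.

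If $\dim S\geq2$, no further orbit of positions can be added. So the $P_a$ and $L_{11}$ are lines, and level~$0$ vanishes at~$30$. Consequently
\[
P_0=P_2=\langle(0,1,\theta)\rangle,\qquad P_1=P_3=\langle(1,\theta,0)\rangle,\qquad\theta\in\FF_q^\times.
\]
These lines generate a system of dimension~$45$, so $\dim N^{(1)}\leq19$. The plane $P_0+P_1$ has equation $\theta^2c_0-\theta c_1+c_2=0$.

If $L_{00}^{(1)}=E_1$, then level~$0$ of $N^{(1)}$ vanishes at $11$ or at~$20$. The upper bound for $S^{(1)}$ is accordingly $\langle U^2,V^2\rangle$ or~$\langle UV\rangle$. Its position relative to $P_0+P_1$ is independent of $\theta$ and of the characteristic, so this case is uniform.

Otherwise $\dim N^{(0)}=45$, and $N^{(1)}$ is generated by a narrow line of $S=P_0+P_1$. Conversely, each such line gives a symmetric system of dimension $45+19=64$. The narrow lines of~$S$ are spanned by the vectors $(1,\theta\omega,\theta^2\omega^2)$ with $\omega^2-\omega+1=0$. So this last family has
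\[
(q-1)\,\bigl|\{\omega\in\FF_q\mid\omega^2-\omega+1=0\}\bigr|
\]
elements. For $q=p^s$, the second factor is $2$ if $p\equiv1\pmod3$, it is $1+(-1)^s$ if $p\equiv2\pmod 3$, and it is $1$ if $p=3$. Thus $\tau_p$ equals $2(T-1)$ in the first case, and $T-1$ in the other two. For primes $p,p'$ as in the theorem, $e_p(\HH)$ and $e_{p'}(\HH)$ therefore have different parities.\qed

\section{Six or more variables}\label{sec-6}

Write $r=2m+b$ with $m\geq3$ and $b\in\{0,1\}$, and let $n=n_r$. The variables are $x_j$ for $j\in\ZZ/2m$, together with $z$ if $b=1$. When $b=0$, the variable $Z$ is to be replaced by~$0$ throughout.

We work over $k=\overline{\FF}_p$. Let $w$ be the cycle $x_j\mapsto x_{j+1}$, and put $\sigma=wF$. We view $\sigma$ as the semilinear map that raises coefficients to the power~$q$ and sends $X_j$ to~$X_{j+1}$.

The \emph{fine grading} has values in $\ZZ^m$. It is given by $\deg Z=0$ and $\deg X_j=e_j$, where $e_0,\ldots,e_{m-1}$ is a basis and $e_{j+m}=-e_j$. For $j\in\ZZ/m$, set $U_j=X_jX_{j+m}$ and $u_j=x_jx_{j+m}$. Each degree~$\chi$ contains a unique monomial~$X^\chi$ involving neither $Z$ nor any~$U_j$. Its ordinary degree is denoted by~$|\chi|$, and we speak of the divisors and the indices of~$\chi$ to mean those of~$X^\chi$.

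A finely graded inverse system is a sum $\bigoplus X^\chi N_\chi$, where the $N_\chi\subset k[U_0,\ldots,U_{m-1},Z]$ are stable under~$z$ and satisfy
\begin{equation}\label{eq-fine}
u_jN_\chi\subset N_{\chi+e_j}\subset N_\chi\qquad\text{whenever }|\chi+e_j|>|\chi|.
\end{equation}
A degree with $1\leq|\chi|\leq4$ has a free orbit under~$w$, unless it is of the form $e_j+e_{j+2m/3}+e_{j+4m/3}$. The \emph{weight} of a $\sigma$-stable finely graded system is the sum of the $\dim N_\chi$ over representatives of the free orbits. By~\eqref{eq-nr}, in dimension at most~$n$ the weight is at most~$4$, or at most~$5$ if $m$ is a power of~$2$.

\subsection{Reduction to the fine grading}

Let $\zeta$ be a primitive $2m$-th root of unity. In the ring of algebraic integers, let $\mathfrak l$ be the zero ideal if $3\nmid m$, and a maximal ideal containing~$3$ otherwise.

\begin{lemma}\label{lem-fine}
If $N\in\HH$ is $\sigma$-stable and $\det(\zeta-w\mid\Lambda(N))\notin\mathfrak l$, then $N$ is finely graded.
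\end{lemma}

\begin{proof}
Let $f=\sum_{j=0}^{m-1}a_je_j$ be the image in~$\ZZ^m$ of an element of~$\Lambda(N)$, and let $3^\nu$ be the largest power of~$3$ dividing~$m$. If $\omega^{3^\nu}=1$, then $\zeta\omega\equiv\zeta$ modulo~$\mathfrak l$, so $\zeta\omega$ is not an eigenvalue of~$w$ on~$\Lambda(N)$. Hence $\sum a_j(\zeta\omega)^j=0$. It follows that $\sum a_j\zeta^j$ vanishes on each residue class of~$j$ modulo~$3^\nu$. If $m$ is a power of~$2$, this gives $f=0$ and we are done.

Otherwise we use Mann's theorem~\cite{Ma}: in a rational relation among $s$ roots of unity with no vanishing proper subsum, the orders of the ratios divide the product of the primes $\leq s$. Within a residue class, our ratios have order prime to~$3$ and differ from~$\pm1$. So a non-zero~$f$ has at least five terms. If it has at most six, it is a multiple of a \emph{pentagon} $\sum_{i=0}^4e_{j+2mi/5}$.

Let $N^\circ$ be the largest finely graded subsystem of~$N$, and suppose that $N^\circ\neq N$. Choose $g\in N\setminus N^\circ$, homogeneous modulo~$\Lambda(N)$, with all its contractions in~$N^\circ$. At least two of its fine components $g_1,g_2$ lie outside~$N^\circ$. Let $\chi_1,\chi_2$ be their degrees. Every proper divisor of~$\chi_i$ occurs in~$N^\circ$, and $\chi_1-\chi_2$ is an element~$f$ as above. We may therefore assume that $\chi_1$ has at least three distinct indices.

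The proper divisors of $2e_a+e_b+e_c$, or of $e_a+e_b+e_c+e_d$, meet at least five free orbits: one with $|\chi|=1$, two with $|\chi|=2$ and two with $|\chi|=3$. For the second degree, this is because four points on a circle that do not form a square contain two non-equilateral triangles that are not rotations of each other. Since the weight is at most~$4$, any $\chi_i$ with at least three distinct indices satisfies $|\chi_i|=3$.

It follows that $\chi_1-\chi_2$ is a pentagon, of which $\chi_1$ gives three vertices and $-\chi_2$ the other two. The proper divisors of~$\chi_1$ meet three free orbits, namely those of a vertex, a side and a diagonal. One of the last two contains~$\chi_2$.

The substitution $e_j\mapsto\zeta^j$ does not kill~$\chi_2$. So the elements $\sigma^jg$, $0\leq j<2m$, have distinct degrees modulo~$\Lambda(N)$. Hence $N^\circ$ has weight at most~$3$, and it is one-dimensional on those three orbits. The contractions of~$g_2$ then show that $g_2$ is a multiple of $X^{\chi_2}\in N^\circ$, a contradiction.
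\end{proof}

\subsection{The structure of finely graded systems}

Let $N\in\HH$ be $\sigma$-stable and finely graded, and put $M=N_{e_0}$. Let $J$ be the set of $j\in\ZZ/m$ such that $N_\chi\neq0$ for each degree $\chi=e_0\pm e_j$ with $|\chi|=2$. Then $J=-J$, these degrees meet exactly $|J|$ orbits, and $u_jM=0$ for $j\notin J$. Write $k[Z]_{<s}$ for the polynomials of degree less than~$s$.

\begin{lemma}\label{lem-structure}
For $|\chi|\geq2$, each $N_\chi$ is of the form $k[Z]_{<s_\chi}$. Moreover, either $M=k[Z]_{<s}$, or
\begin{equation}\label{eq-M}
M=k[Z]_{<s}\oplus k\,(c+\lambda Z^s),\qquad s\geq1,\quad 0\neq c=\sum_{j\in J}c_jU_j.
\end{equation}
In case \eqref{eq-M}, either $|J|\leq2$, or $|J|=3$, $s=1$ and $m$ is a power of~$2$.
\end{lemma}

\begin{proof}
By~\eqref{eq-fine}, if some $N_\chi$ with $|\chi|=2$ involves a variable~$U_i$, then $N$ meets a free orbit with $|\chi|=3$. So $u_iu_jM\neq0$ would give weight at least $3+2+1$. Next, $zu_jM\neq0$ and $u_j^2M=0$ would imply $\dim M\geq4$, giving weight at least $4+2$. Hence $M\subset k[Z]+\sum_{j\in J}kU_j$.

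Suppose that some $N_\chi$ with $|\chi|=2$ involves a variable~$U_i$, or that $M$ has dimension at least~$2$ modulo~$k[Z]$. In both cases the weight is~$5$, and the image of~$M$ modulo~$k[Z]$ is all of $\sum_{j\in J}kU_j$. Since $N_0\supset\sum_j\sigma^jM$, we get $\dim N\geq11m+1>n$. So neither case occurs.

As $M$ is stable under~$z$, it has the stated form. In case~\eqref{eq-M} the weight is at least $s+1+|J|$, which gives the last assertion.
\end{proof}

The \emph{shape} of~$N$ consists of $s$ and the dimensions of all the~$N_\chi$. The spaces $N_\chi$ with $\chi\neq0$ are determined by the shape and by~$M$. In case~\eqref{eq-M}, $M$ is any space of that form defined over~$\FF_{q^{2m}}$. Finally, $N_0$ is any space of the prescribed dimension~$h$ that is stable under $\sigma$ and~$z$ and lies between
\[
A=\sum_j\sigma^jM\qquad\text{and}\qquad B=\{g\mid u_jg\in\sigma^jM\text{ for all }j\in\ZZ/2m\}.
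\]
By Galois descent, (F2) applies to $B/A$. In particular, a shape with $M=k[Z]_{<s}$ gives a uniform set.

Now fix a shape of type~\eqref{eq-M}. Let $\rho=\rho(c)$ be the dimension of $W=\sum_jk\,\sigma^jc$. Let $t=t(c)$ be the dimension of the space of symmetric $m\times m$ matrices whose $j$-th row is a multiple of~$\sigma^jc$ for all $j\in\ZZ/2m$.

If $t>0$, that space contains a non-zero $\sigma$-fixed matrix~$\Gamma$, and we may take $c$ to be its row of index~$0$. The space is then spanned by the diagonal blocks of~$\Gamma$ given by the connected components of its graph. These $t$ blocks are permuted transitively by~$\sigma$, and exactly $q^t-1$ matrices~$\Gamma$ give the same line~$kc$.

\begin{lemma}\label{lem-Pi}
The number of systems of the given shape with a given line~$kc$ is a polynomial $\Pi_{\rho,t}(q)$ that depends only on $\rho$ and~$t$. It is independent of~$t$ if $h\leq s+\rho$. If $s=1$ and $h=\rho+2$, then
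\begin{equation}\label{eq-Pi}
\Pi_{\rho,t}-\Pi_{\rho,0}=q^{a}\,\frac{q^t-1}{q-1},\qquad a=m-\rho+b(\rho+1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\dim A=s+\rho$ if some linear form on~$W$ sends each $\sigma^jc$ to~$\lambda^{q^j}$, and $\dim A=s+\rho+1$ otherwise. Call $\lambda$ \emph{good} in the first case. There are $q^{b\rho}$ good values, where we take $\lambda=0$ if $b=0$.

The space $B$ contains $k[Z]$ and the $U_jZ^i$ with $i<s$. It is spanned by them, unless $t>0$ and $\lambda\in\FF_{q^m}$. In that case, each block~$K$ of~$\Gamma$ supplies one more basis vector,
\[
\sum_{i\leq j\text{ in }K}\Gamma_{ij}U_iU_j+Z^s\sum_{j\in K}\lambda^{q^j}U_j.
\]
Since $\Gamma$ is symmetric, the last sum lies in~$W$ exactly when $\lambda$ is good.

So $\dim A$, and the ranks of the powers of~$z$ on $B/(A+k[Z])$, depend only on $s$, $\rho$, $t$ and on whether $\lambda$ is zero, is good, or lies in~$\FF_{q^m}$. These data determine the type of~$B/A$, because the image of~$k[Z]$ is divisible and therefore a direct summand. The first assertion now follows from~(F2).

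If $h\leq s+\rho$, the only candidate for $N_0$ is~$A$. If $s=1$ and $h=\rho+2$, a value of~$\lambda$ that is not good gives one system. A good value gives one system for each rational line in the socle of $B/A$, which has dimension $b+m-\rho+t$. This proves~\eqref{eq-Pi}.
\end{proof}

\subsection{Counting the finely graded systems}

\begin{prop}\label{prop-count}
There are a polynomial~$P$ and an integer $a\geq0$ such that the number of $\sigma$-stable finely graded systems of dimension~$n_r$ is $P(q)$ for odd~$q$, and
\[
P(q)+\kappa\,q^a\,\frac{q^m-1}{q-1}
\]
for even~$q$. Here $\kappa=1$ if $m$ is a power of~$2$, and $\kappa=(\pi-1)/2$ otherwise.
\end{prop}

\begin{proof}
A shape of type~\eqref{eq-M} contributes
\begin{equation}\label{eq-two}
\sum_{kc}\Pi_{\rho(c),0}+\sum_{\Gamma}\frac{\Pi_{\rho,t}-\Pi_{\rho,0}}{q^t-1}.
\end{equation}
Here $\Gamma$ runs over the non-zero $\sigma$-fixed symmetric matrices whose row~$c$ of index~$0$ is supported in~$J$, and $\rho$ is the rank of~$\Gamma$. Such rows are characterized by $c_j\in\FF_{q^m}$ and $c_j=c_{-j}^{q^j}$.

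\emph{The first sum.} The set $J$ is an arithmetic progression; if $J=\{-d,m/2,d\}$, the step is $d+m/2$. Let $g$ be the greatest common divisor of $m$ and the step, and let $K=\FF_{q^g}$. The integer $m-\rho$ is the $\FF_q$-dimension of the $K$-space of solutions $y\in\FF_{q^m}$ of $\sum c_jy^{q^j}=0$.

By the non-vanishing of Moore determinants, a $K$-subspace of dimension~$i$ imposes exactly $\min(i,|J|)$ linear conditions on~$c$. Hence
\begin{equation}\label{eq-corank}
m-\rho\leq(|J|-1)\,g.
\end{equation}
Moreover, for each~$i$, the pairs formed by a line~$kc$ and an $i$-dimensional $K$-space of solutions make a uniform set. By inversion of Gaussian binomial coefficients, so do the lines~$kc$ with given~$\rho$. The first sum in~\eqref{eq-two} is thus the same polynomial in all characteristics.

\emph{The second sum for $|J|\leq2$.} If $c$ has a single non-zero entry, then $\rho=m$. If its support is $\{0,m/2\}$, the blocks have size two and determinant $c_0^{1+q^{m/2}}-c_{m/2}^2$ up to conjugation. Both cases are uniform.

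Let the support be $\{d,-d\}$ with $d\neq-d$. Each block is a weighted cycle of length $m/t\geq3$, and its weights are the conjugates of~$c_d$ over~$\FF_{q^t}$.

If $m/t$ is even, a block is singular exactly when the norm~$\nu$ of~$c_d$ to~$\FF_{q^{2t}}$ satisfies $\nu^{q^t}=(-1)^{m/2t}\nu$, and its corank is then~$2$. This equation has $q^t-1$ non-zero solutions in every characteristic, so the case is uniform.

If $m/t$ is odd, the determinant of a block is twice the product of its weights, and deleting one vertex leaves an invertible matrix. So $\rho=m$ for odd~$q$, and $\rho=m-t$ for even~$q$. Here the weight is~$4$, $s=1$ and $h\leq m-m/\pi+2$. By Lemma~\ref{lem-Pi}, the term vanishes unless $q$ is even, $t=m/\pi$ and $h=m-m/\pi+2$. There are $(\pi-1)/2$ such shapes, one for each pair~$\pm d$. By~\eqref{eq-Pi}, each of them contributes $q^a(q^m-1)/(q-1)$.

\emph{The second sum for $|J|=3$.} Now $m$ is a power of~$2$, $s=1$ and $h=m/2+2$. By Lemma~\ref{lem-Pi} and~\eqref{eq-corank}, the non-zero terms have $g=m/4$ and $\rho=m/2$, and each of them equals $q^a/(q-1)$. So $J$ is $\{0,\pm g\}$ or $\{\pm g,2g\}$, and we must count $4\times4$ blocks of rank two.

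Put $Q=q^g=|K|$. Such a block is a symmetric bilinear form on a four-dimensional $K$-space, written in a basis permuted by Frobenius. Dividing by the radical, we get
\[
c_{ig}=\beta(y,y^{Q^i}),
\]
where $\beta$ is a non-degenerate symmetric form on~$K^2$ and $y\in\FF_{Q^4}^2$ is a non-zero multiple of $(1,\theta)$ with $\theta\notin K$. The pair $(\beta,y)$ is unique up to a free action of~$\GL_2(K)$.

The two choices of~$J$ impose $c_{2g}=0$ and $c_0=0$ respectively. A non-zero form satisfying either condition is automatically non-degenerate. With $\theta'=\theta^{Q^2}$, the condition $c_{2g}=0$ reads
\[
\beta_{11}+\beta_{12}(\theta+\theta')+\beta_{22}\,\theta\theta'=0.
\]
In every characteristic, $1$, $\theta+\theta'$ and $\theta\theta'$ span~$\FF_{Q^2}$ over~$K$. So there are always $Q-1$ forms~$\beta$. The same holds for the condition $c_0=0$ when $\theta\in\FF_{Q^2}$.

When $\theta\notin\FF_{Q^2}$, the condition $c_0=0$ means that $\beta_{11}=\beta_{22}=2\beta_{12}=0$. This has $Q-1$ non-zero solutions for even~$q$, and none for odd~$q$. The number of extra matrices for even~$q$ is therefore
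\[
\frac{(Q^4-Q^2)(Q^4-1)(Q-1)}{|\GL_2(K)|}=Q\,(q^m-1).
\]
Absorbing $Q$ into~$q^a$, we obtain the stated difference. The number of systems for odd~$q$ is an integer-valued rational function, hence a polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{th-local} for $r\geq6$}

By Lemmas~\ref{lem-torus} and~\ref{lem-fine}, only the finely graded systems contribute to $\tau_p(\HH)(\zeta)$ modulo~$\mathfrak l$. Since $\zeta^m=-1$, Proposition~\ref{prop-count} gives, for odd~$p'$,
\[
(\zeta-1)\bigl(\tau_2(\HH)(\zeta)-\tau_{p'}(\HH)(\zeta)\bigr)\equiv-2\kappa\,\zeta^a\pmod{\mathfrak l}.
\]
The right-hand side is non-zero modulo~$\mathfrak l$, because $\kappa=1$ when $3$ divides~$m$. Hence $\tau_2(\HH)\neq\tau_{p'}(\HH)$.\qed

\section{Proofs of the main theorem and of the corollary}\label{sec-end}

\subsection{Proof of Theorem~\ref{th-main}}

If $C_{r,1},\ldots,C_{r,n_r}$ were all polynomials, then by Lemma~\ref{lem-local} the function $H_{r,n_r}$ would be a polynomial on the powers of any two primes. This contradicts Theorem~\ref{th-local}.\qed

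\subsection{Proof of Corollary~\ref{cor}}

(a) The proof of Lemma~\ref{lem-local} uses only that the torus is smooth and that the $a_d(q)$ are polynomials with $a_1\neq0$. By M\"obius inversion, the same is true of~$X$. We conclude as above.

(b) An identity in the Grothendieck ring over~$\QQ$ involves finitely many varieties, so it spreads out over~$\ZZ[1/d]$ for some $d\geq1$. Then $H_{5,64}(q)$ would be a polynomial for all $q$ prime to~$d$. Choosing primes $p\equiv1$ and $p'\equiv2\pmod3$ that do not divide~$d$, we contradict Theorem~\ref{th-local}.\qed

\begin{thebibliography}{99}

\bibitem{AS}
K.~Altmann, B.~Sturmfels,
\emph{The graph of monomial ideals},
J.~Pure Appl. Algebra 201 (2005), 250--263.

\bibitem{BM}
M.~Brou\'e, G.~Malle,
\emph{Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis},
Math. Ann. 292 (1992), 241--262.

\bibitem{DL}
P.~Deligne, G.~Lusztig,
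\emph{Representations of reductive groups over finite fields},
Ann. of Math. 103 (1976), 103--161.

\bibitem{dSL}
M.~du Sautoy, S.~Lee,
\emph{Non-PORC ideal counting in two-generator free nilpotent Lie rings},
arXiv:2611.37339.

\bibitem{ES}
G.~Ellingsrud, S.~A. Str\o mme,
\emph{On the homology of the Hilbert scheme of points in the plane},
Invent. Math. 87 (1987), 343--352.

\bibitem{FPS}
G.~Farkas, R.~Pandharipande, A.~Sammartano,
\emph{Irrational components of the Hilbert schemes of points},
preprint, 2024.

\bibitem{Go}
L.~G\"ottsche,
\emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface},
Math. Ann. 286 (1990), 193--207.

\bibitem{GMMR}
M.~Graffeo, S.~Monavari, R.~Moschetti, A.~T. Ricolfi,
\emph{The motive of the Hilbert scheme of points in all dimensions},
arXiv:2406.14321.

\bibitem{HM}
M.~Hering, D.~Maclagan,
\emph{The $T$-graph of a multigraded Hilbert scheme},
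Exp. Math. 21 (2012), 280--297.

\bibitem{Iw}
N.~Iwahori,
\emph{On the structure of a Hecke ring of a Chevalley group over a finite field},
J.~Fac. Sci. Univ. Tokyo Sect.~I 10 (1964), 215--236.

\bibitem{Je}
J.~Jelisiejew,
\emph{Pathologies on the Hilbert scheme of points},
Invent. Math. 220 (2020), 581--610.

\bibitem{KR}
C.~Kassel, C.~Reutenauer,
\emph{Counting the ideals of given codimension of the algebra of Laurent polynomials in two variables},
arXiv:1505.07229.

\bibitem{Mac}
I.~G. Macdonald,
\emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Ma}
H.~B. Mann,
\emph{On linear relations between roots of unity},
Mathematika 12 (1965), 107--117.

\bibitem{St}
R.~P. Stanley,
\emph{Spanning trees and a conjecture of Kontsevich},
Ann. Comb. 2 (1998), 351--363.

\bibitem{Sub}
\emph{Subrings of $\ZZ^n$ of prime-power index and modular forms},
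arXiv:2612.06372.

\end{thebibliography}

\end{document}
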